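\documentclass[10pt,a4paper]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Vol}{\operatorname{vol}(M)}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\IH}{\overline{\mathcal{I}}_H}

\begin{document}
\begin{center}
{\LARGE The Holst Action as a Variational Limit\\[1mm] of the Spectral Action}
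\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We minimise the full spectral action over torsion and gauge fields.
On every closed oriented Riemannian manifold we show that the infimum of the normalised heat trace over all chiral Dirac type operators, on bundles of arbitrary rank, is $\Vol-\frac{t}{12}\int_M R^g\dvol+o(t)$.
On closed spin $4$-manifolds the renormalised spectral action for left-handed spinor fields $\Gamma$-converges, up to sign, to the Holst action, and its infimum over all orthogonal connections converges to the Euclidean Einstein-Hilbert action.
\end{abstract}

\section{Introduction}

According to the spectral action principle (\cite{Connes}, \cite{CC}) the dynamics of a geometry with Dirac operator $D$ is governed by the functional $\Tr f(D^2/\Lambda^2)$.
In practice one replaces this functional by the first coefficients of its expansion for $\Lambda\to\infty$ and varies those.
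Connes showed that, among the Dirac operators inducing a given metric, the second coefficient is minimised by the Levi-Civita operator, for which it is the Einstein-Hilbert action (\cite{Connes}, see also \cite[Chap.~11]{GVF} and \cite{HPS}).
Pf\"affle and Stephan found that for orthogonal connections and left-handed spinor fields this coefficient is the Holst action (\cite{Holst}) with Barbero-Immirzi parameter $\gamma=1$, see \cite{PS}.
The aim of this article is to prove that these coefficients correctly describe the minimisation problem for the spectral action itself.\medskip

\noindent
The difficulty is that the heat expansion is not uniform in $D$.
For given $\Lambda$ it says nothing about torsion of size $\Lambda$, about field strengths of size $\Lambda^2$, or about fields which oscillate on the scale $1/\Lambda$.
Such fields might have smaller action than the classical solution.
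Estimates which are uniform in the gauge field go back to Vafa and Witten (\cite{VW}, see also \cite{Atiyah}, \cite{Moscovici}).
They bound the heat trace from below by the correct power of $t$, but with a constant that is not sharp.
In flat space Hogreve, Schrader and Seiler conjectured that gauge fields always increase spinorial heat traces (\cite{HSS}); this fails if arbitrary scalar potentials are allowed (\cite{AvronSimon}).
We are not aware of an earlier uniform bound which is precise enough to detect curvature.\medskip

\noindent
Our main result (Theorem~\ref{main}) is that on any closed oriented Riemannian $n$-manifold
\[
\inf_{W,D}\;\frac{(4\pi t)^{n/2}}{\rk W}\,\Tr e^{-tD^2}\;=\;\Vol-\frac{t}{12}\int_M R^g\dvol+o(t)\qquad\mbox{for }t\to0 .
\]
Here the infimum is taken, for each $t$ separately, over all Clifford bundles $W$ and all Dirac type operators $D$ which respect chirality.
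There is no restriction on the rank, on the gauge field, on the torsion or on their derivatives.
In section~\ref{sec2} we express the volume through an index formula.
In section~\ref{sec3} we show that the heat trace exceeds this expression by a sum of squares, up to a remainder of order $t$.
In section~\ref{sec4} we prove that the remainder has the same asymptotics for all operators which are nearly minimal, so that it can be read off from the Levi-Civita operator.
In section~\ref{sec5} we identify the sum of squares with the torsion part of the Holst action.
This exhibits the Holst action as the $\Gamma$-limit of the spectral action, with convergence of the infima (Theorem~\ref{holst}).\medskip

\noindent
The index formula rests on \cite{JLO}, \cite{GS} and \cite{CM}; maps to the sphere were used to relate volume and index in \cite{CCM}.
The repeated reflections in section~\ref{sec3} are modelled on the chessboard estimates of statistical mechanics (\cite{FILS}).
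We also use Davies' method of exponential weights (\cite{Davies}) and a commutator sum rule of the kind studied in \cite{HS}.

\section{Chiral Dirac operators and the volume as an index}\label{sec2}

Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge2$ with scalar curvature $R^g$.
We write $\av(f)$ for the mean value of a function $f$ on $M$.
A {\it Clifford bundle} is a hermitian vector bundle $W\neq0$ with a skew-adjoint Clifford multiplication, $X\cdot Y+Y\cdot X=-2g(X,Y)$.
Its chirality operator is $\Gamma=i^{\lfloor (n+1)/2\rfloor}e_1\cdots e_n$.
A {\it chiral Dirac operator} is a formally self-adjoint first order differential operator $D$ on $W$, with smooth coefficients, such that
\[
[D,u]=du\,\cdot\quad\mbox{for all functions }u,\qquad D\,\Gamma=(-1)^{n+1}\,\Gamma D .
\]
Examples are all twisted Dirac operators with totally anti-symmetric torsion, and one may add any self-adjoint matrix valued form of odd degree.
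We set
\[
\Theta_t(D)=\frac{(4\pi t)^{n/2}}{\rk W}\,\Tr e^{-tD^2}.
\]
Every $W$ carries a metric Clifford connection.
Its Dirac operator $D_0$ is chiral, and since the twisting term in the Lichnerowicz formula is trace-free one has (see \cite[Chap.~2 and 3]{BGV})
\begin{equation}\label{classical}
\Theta_t(D_0)=\Vol-\frac t{12}\int_MR^g\dvol+O(t^2).
\end{equation}
Until Theorem~\ref{main} we assume that $n$ is even.
For $t=h^2$ with $0<h\le1$ we abbreviate
\[
Q=hD,\qquad H=Q^2,\qquad Z=\Tr e^{-H},\qquad \rho=Z^{-1}e^{-H},\qquad z=\Theta_t(D)/\Vol .
\]
In terms of Schatten norms we have $\|\rho^s\|_{1/s}=1$ for $0\le s\le 1$.
An object is called {\it universal} if it does not depend on $W$, $D$ and $h$.
All constants $C$ and all $O$-terms are universal, unless we say that the bundle or the operator is fixed.
We choose an isometric embedding $(u^1,\ldots,u^q):M\to\mathbb{R}^q$ and put $\sigma^\alpha=i\,du^\alpha\cdot$.
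These endomorphisms are self-adjoint, and $\sum_\alpha(\sigma^\alpha)^2=n$.\medskip

\noindent
Let $\F_0$ be the algebra of smooth sections of the bundle of complex Clifford algebras of $M$.
Let $\F_k$ be the space of smooth sections of the $(k+1)$-fold exterior tensor power of this bundle over $M^{k+1}$.
For $s$ in the simplex $\Sigma_k=\{s_0,\ldots,s_k\ge0,\ \sum s_i=1\}$ we define
\[
J_s(a_0\otimes\ldots\otimes a_k)=\Tr\left(a_0\,\rho^{s_0}\,a_1\,\rho^{s_1}\cdots a_k\,\rho^{s_k}\right).
\]
By H\"older's inequality this is bounded by $\prod\|a_i\|_\infty$.
As $\F_k$ is the completed projective tensor power of $\F_0$, the functionals $J_s$ extend to $\F_k$, and all of them are bounded by one universal continuous seminorm.
For a function $u$ we put $\Delta_iu=u(x_i)-u(x_{i+1})$, where $x_{k+1}=x_0$.
Multiplying a section by $\Delta_iu$ amounts to replacing $\rho^{s_i}$ by $[u,\rho^{s_i}]$ in $J_s$.
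We say that $F\in\F_k$ {\it vanishes to order $m$} if its derivatives of order less than $m$ are zero on the diagonal $x_0=\ldots=x_k$.
By Hadamard's lemma such an $F$ is a finite sum of elements of $\F_k$, each multiplied by $m$ of the functions $\Delta_iu^\alpha$.

\begin{lem}\label{davies}
Let $u_1,\ldots,u_m$ be smooth real functions and $E(\zeta)=e^{i\sum\zeta_ju_j/h}\rho^s e^{-i\sum\zeta_ju_j/h}$ for $\zeta\in\mathbb{C}^m$.
Then, uniformly in $0\le s\le1$,
\[
\|E(\zeta)\|_{1/s}\le e^{C|\zeta|^2},\qquad \big\|[u_1,\ldots[u_m,\rho^s]\ldots]\big\|_{1/s}\le Ch^m .
\]
If $F\in\F_k$ vanishes to order $m$, then $J_s(F)=O(h^m)$ uniformly in $s\in\Sigma_k$.
\end{lem}

\begin{proof}
The real part of $\zeta$ only produces a unitary conjugation.
For real $u$ we have
\[
e^{u/h}He^{-u/h}=(Q-du\,\cdot)^2=H-A-|du|^2,\qquad A=Q\,du\cdot+\,du\cdot Q .
\]
The first order operator $A$ is formally skew-adjoint, so it generates a unitary group.
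By Trotter's formula $e^{u/h}e^{-sH}e^{-u/h}$ is the strong limit of $\big(e^{-sH/N}e^{s(A+|du|^2)/N}\big)^N$.
By H\"older's inequality the $1/s$-norm of this product is at most $Z^se^{s\max|du|^2}$, and such a bound passes to strong limits.
This proves the first estimate.
The second one follows from Cauchy's inequality for $\partial_{\zeta_1}\cdots\partial_{\zeta_m}E(0)$.
The last claim follows from Hadamard's lemma and H\"older's inequality.
\end{proof}

\noindent
A {\it remainder} is a function of $(W,D,h)$ which is a finite sum of terms
\[
\int_{\Sigma_k}J_s(G)\,d\mu(s),\qquad h^2\int_{\Sigma_k}J_s(F)\,d\mu(s),\qquad O(h^3),
\]
with universal finite measures $\mu$ and universal $F,G\in\F_k$, where $G$ vanishes to order $2$.
Every remainder is $O(h^2)$.\medskip

\noindent
Let $\G$ be the finite group generated by the unitary involutions $\epsilon_j=ie_j$ in the complex Clifford algebra of $\mathbb{R}^n$.
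Let $e\in SO(M)$ be an oriented orthonormal frame at $x$.
Any $\kappa\in\G$ defines a section $\kappa^e\in\F_0$: we read $\kappa$ in the frame $e$, extend it by parallel transport along the geodesics from $x$, and multiply by a fixed cut-off function of $d(x,\cdot)$ which equals $1$ near $x$ and is supported within the injectivity radius.
Averaging over the frames at $x_0$ we define
\[
F[\kappa_0,\ldots,\kappa_k](x_0,\ldots,x_k)=\int_{SO(M)_{x_0}}\kappa_0^e(x_0)\otimes\ldots\otimes\kappa_k^e(x_k)\,de .
\]
In normal coordinates about any point, with the synchronous frame, the connection form is $O(|x|)$.
Therefore
\begin{equation}\label{jet}
F[\kappa_0,\ldots,\kappa_k]=\int_{SO(n)}a(\kappa_0)\otimes\ldots\otimes a(\kappa_k)\,da+O\Big(\sum|x_i|^2\Big).
\end{equation}
We put $U_0=1$, $U_j=\epsilon_1\cdots\epsilon_j$ and $P=F[U_n^{-1},\epsilon_1,\ldots,\epsilon_n]$.
For $P$ the constant tensor in (\ref{jet}) is a non-zero multiple of $\Gamma\otimes\sum_\pi\operatorname{sign}(\pi)\,e_{\pi(1)}\otimes\ldots\otimes e_{\pi(n)}$.
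Finally, for $F\in\F_k$ let $F^\natural$ be the function on $M$ obtained by restricting $F$ to the diagonal, multiplying the factors in their given order, and taking the scalar part.
Thus $P^\natural=1$.

\begin{prop}\label{index}
Let $\mathbb{E}$ denote the mean value over $s\in\Sigma_n$.
For any smooth function $f$ one has
\[
z^{-1}\av(f)=\mathbb{E}\,J_s\big(f(x_0)P\big)+O(h).
\]
For $f=1$ the error term is a remainder.
\end{prop}

\begin{proof}
For $\varphi\in C^\infty(M^{k+1})$ let $F_\varphi=\Gamma\otimes d_{x_1}\cdots d_{x_k}\varphi\in\F_k$.
The JLO cocycle of $Q$ has the components
\[
\Ch_k(\varphi)=Z\,h^k\int_{\Sigma_k}J_s(F_\varphi)\,ds,\qquad k\mbox{ even},
\]
where $\Sigma_k$ has volume $1/k!$.
We use two facts.
First, $b\Ch_{n-2}+B\Ch_n=0$ with the Hochschild operator $b$ and Connes' operator $B$, see \cite{JLO}.
Second, by \cite{GS} the index of $D$ twisted by a smooth matrix valued projection $\Pi$ equals
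\begin{equation}\label{GS}
\Ch_0(\tr\Pi)+\sum_{k\ge1}(-1)^k\frac{(2k)!}{k!}\,\Ch_{2k}\Big(\tr\big((\Pi(x_0)-\tfrac12)\,\Pi(x_1)\cdots\Pi(x_{2k})\big)\Big).
\end{equation}

Choose a smooth map $Y:M\to S^n$ of degree one and anticommuting hermitian involutions $c_0,\ldots,c_n$ on $\mathbb{C}^{2^{n/2}}$.
Put $\widehat Y=\sum Y^jc_j$ and $\Pi_\pm=\frac12(1\pm\widehat Y)$.
These projections describe the pull-backs of the half spinor bundles of $S^n$, so $\operatorname{ch}\Pi_+-\operatorname{ch}\Pi_-$ is twice an integral generator of the top cohomology.
By the Atiyah-Singer theorem (\cite[Chap.~4]{BGV}) the two indices differ by $\pm2^{1-n/2}\rk W$.
In the difference of the two series (\ref{GS}) there appear the functions $\tr(\widehat Y(x_0)\cdots\widehat Y(x_{2k}))$.
They vanish for $2k<n$, and for $2k=n$ we get a non-zero multiple of $\varphi_Y=\det(Y(x_0),\ldots,Y(x_n))$.
The $k$-th term is bounded by $Z(Ch)^{2k}/k!$.
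After division by $Zh^n$ we obtain
\begin{equation}\label{indexY}
c\,z^{-1}=\mathbb{E}\,J_s(F_{\varphi_Y})+\mbox{remainder}
\end{equation}
with a universal $c\ne0$.

Next we change $\varphi_Y$ within its cohomology class.
The germs along the diagonal of smooth anti-symmetric functions on the powers of $M$, with the Alexander-Spanier coboundary $d_{AS}$, compute the de Rham cohomology (\cite[\S1]{CM}).
If $\psi\in C^\infty(M^n)$ is anti-symmetric, then $b\psi=0$ and $B\psi=n\,(1\otimes\psi)$ in the normalised complex.
As $\Ch_n$ vanishes on functions which are independent of one of $x_1,\ldots,x_n$, this gives
\begin{equation}\label{cobound}
\Ch_n(d_{AS}\psi)=\Ch_n(1\otimes\psi)=0 .
\end{equation}
For nearby points let $\varphi^f(x_0,\ldots,x_n)$ be the integral of $f\dvol$ over the nearest point projection to $M$ of the affine simplex which they span in $\mathbb{R}^q$.
We extend $\varphi^f$ by a symmetric cut-off.
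Near the diagonal it is an anti-symmetric cocycle representing $f\dvol$.
For $S^n\subset\mathbb{R}^{n+1}$ and its volume form the same construction yields
\[
\det(y_0,\ldots,y_n)\int_{\Sigma_n}\Big(1-\sum_{i<j}s_is_j|y_i-y_j|^2\Big)^{-(n+1)/2}ds .
\]
Hence, up to a function vanishing to order $n+2$, the function $\varphi_Y$ is a cocycle whose class generates $H^n(M;\mathbb{R})$.
It follows that
\[
\varphi^f=c'\av(f)\,\varphi_Y+d_{AS}\psi+\varphi',
\]
where $c'\neq0$ is independent of $f$, $\psi$ is anti-symmetric and $\varphi'$ vanishes to order $n+2$.
Then $F_{\varphi'}$ vanishes to order $2$.

In normal coordinates the projected simplex is $s\mapsto\sum s_ix_i+O(|x|^3)$, because the embedding is isometric.
So
\[
\varphi^f=\tfrac1{n!}\,f(0)\det(x_1-x_0,\ldots,x_n-x_0)+O(|x|^{n+1}),
\]
and for $f=1$ the error is $O(|x|^{n+2})$.
By (\ref{jet}), $F_{\varphi^f}$ differs from a fixed non-zero multiple of $f(x_0)P$ by a section which vanishes to order $1$, and to order $2$ if $f=1$.
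Together with (\ref{indexY}), (\ref{cobound}) and Lemma~\ref{davies} this proves the claim up to a universal factor on the left-hand side, which does not depend on $f$.
For a fixed operator $D_0$ and $h\to0$ the leading term of the heat kernel expansion gives $z\to1$ and $J_s(P)\to\av(P^\natural)=1$.
So the factor is $1$.
\end{proof}

\section{The heat trace and a sum of squares}\label{sec3}

If $M$ had a parallel frame, $J_s(P)$ would be an average of traces of the form $\Tr\prod_jU_j\rho^{s_j}U_j^{-1}$, and H\"older's inequality would give $|J_s(P)|\le1$.
On a curved manifold we need to know the error in this inequality.
For this purpose we write the defect in H\"older's inequality as a sum of squares, in a way that makes sense covariantly.\medskip

\noindent
A {\it path} is a step function $p:[0,\frac12]\to\G$, and a {\it loop} is a step function $w:\mathbb{R}/\mathbb{Z}\to\G$.
The values at the jumps are ignored.
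Two paths define the loop $p*p'$ which equals $p(\theta)$ on $[0,\frac12]$ and $p'(1-\theta)$ on $[\frac12,1]$.
Suppose that $w$ takes the values $w_0,\ldots,w_k$ on its consecutive maximal arcs of constancy, beginning with the arc just after $0$, and that these arcs have lengths $s_0,\ldots,s_k$.
We set
\[
\langle w\rangle=J_s\big(F[w_k^{-1}w_0,\,w_0^{-1}w_1,\,\ldots,\,w_{k-1}^{-1}w_k]\big),\qquad \df(w)=1-\re\langle w\rangle .
\]
Constant loops have $\df(w)=0$.
Suppose that a path $p$ takes the values $p_1,\ldots,p_l$ on consecutive maximal intervals of lengths $s_1,\ldots,s_l$.
For a frame $e$ at $x$ let $K_p(e,y)$ be the value at $(x,y)$ of the integral kernel of
\begin{equation}\label{Kp}
p_1^e\,e^{-s_1H}(p_1^e)^*\;\cdots\;p_l^e\,e^{-s_lH}(p_l^e)^* .
\end{equation}
We regard $K_p$ as an $L^2$-section over $SO(M)\times M$, using the Hilbert-Schmidt norm on $\operatorname{Hom}(W_y,W_x)$ and giving volume one to the fibres of $SO(M)$.\medskip

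\noindent
The scalar product $Z^{-1}\langle K_p,K_{p'}\rangle$ has the form $J_s(F)$.
Near the diagonal $F$ is the section which defines $\langle p*p'\rangle$, except that $0$ and $\frac12$ are counted as subdivision points and that the frames are transported from the point belonging to $0$.
By (\ref{jet}) the choice of this base point is irrelevant up to sections vanishing to order $2$.
To the same accuracy, a subdivision point which is not a jump carries the factor $1$ and can be removed by the semigroup law.
Rotating a loop also only changes the base point.
Expanding $\|K_p-K_{p'}\|^2$ we therefore find, whenever $w$ is a rotation of $p*p'$,
\begin{equation}\label{split}
\df(w)=\tfrac12\df(p*p)+\tfrac12\df(p'*p')+\tfrac1{2Z}\|K_p-K_{p'}\|^2+\sum\re J_s(G).
\end{equation}
If $p$ and $p'$ have at most $m$ jumps, the last sum has a bounded number of terms.
Its parameters $s$ are determined by the step functions, and the sections $G$ are taken from a finite universal list, depending on $m$, of sections vanishing to order $2$.

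\begin{lem}\label{squares}
Let $w$ be a random loop with at most $2m$ jumps.
There are a finite positive measure $\nu$ on the pairs of paths with at most $m$ jumps, depending only on the law of $w$, and a remainder $\R$ such that
\[
\mathbb{E}\df(w)=\frac1Z\int\|K_p-K_{p'}\|^2\,d\nu(p,p')+\re\R .
\]
One has $|\R|\le Ch^2$ with $C$ independent of the law.
In particular $\df(w)\ge-Ch^2$ for every loop with at most $2m$ jumps.
\end{lem}

\begin{proof}
Consider a loop with $j$ jumps, $0<j\le2m$, and let $a(\theta)$ be the number of jumps in the arc $(\theta,\theta+\frac12)$.
Apart from finitely many $\theta$ we have $a(\theta)+a(\theta+\frac12)=j$.
Across an exceptional value $a$ changes by at most one.
So for some non-exceptional $\theta$ both half circles contain at most $m$ jumps.
We increase $\theta$ until one of the two end points is a jump, and we cut the loop there.
This gives paths $p,p'$ with $j_1,j_2\le m$ jumps and $j_1+j_2\le j-1$.
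Taking the least $\theta\in[0,1)$ with these properties makes the choice measurable.

Now we replace the loop by $p*p$ or by $p'*p'$, each with probability $\frac12$.
The new loop has $2j_1$ or $2j_2$ jumps, that is at most $2m$ in either case and at most $j-1$ on average.
We repeat this step until the loop is constant.
The expected number of steps is at most $2m$, so the process stops almost surely.
We sum (\ref{split}) over the steps and take expectations.
As $\df$ is bounded and vanishes on constant loops, the sum telescopes to the asserted identity.
Here $2\nu$ is the expected number of times that a pair occurs.
The measures which occur in $\R$ are obtained in the same way, and their mass is bounded in terms of $m$.
\end{proof}

\noindent
For $s\in\Sigma_n$ let $w_s$ be the loop with the values $U_0,\ldots,U_n$ on consecutive arcs of lengths $s_0,\ldots,s_n$.
Then $\langle w_s\rangle=J_s(P)$ for interior points $s$.
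From now on $\nu$ is the measure which Lemma~\ref{squares} assigns to $w_s$, with $m=n$ and uniformly distributed $s$.
Combining the lemma with Proposition~\ref{index} we obtain:

\begin{cor}\label{identity}
There is a remainder $\R$ such that for all chiral Dirac operators
\begin{equation}\label{basic}
1-z^{-1}=\N+\re\R,\qquad \N=\frac1Z\int\|K_p-K_{p'}\|^2\,d\nu(p,p')\;\ge\;0 .
\end{equation}
Since $z-1\ge1-z^{-1}$, one has $\Theta_t(D)\ge\Vol-Ct$ for $t\le 1$, and after enlarging $C$ for all $t>0$.\qed
\end{cor}

\section{Almost minimal operators and the Einstein-Hilbert action}\label{sec4}

We call a sequence of triples $(W,D,h)$ {\it almost minimal} if $h\to0$ and $z\to1$.
The bundles and their ranks may vary along the sequence.
We will show that the limit of $h^{-2}\R$ is the same for all such sequences.
Up to Proposition~\ref{universal} all limits are taken along an almost minimal sequence.

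\begin{lem}\label{commute}
For $a\in\F_0$, $0\le s\le1$, $m\ge0$ and smooth real functions $u_1,\ldots,u_m$ one has
\[
h^{-m}\big\|\big[a,[u_1,\ldots[u_m,\rho^s]\ldots]\big]\big\|_{1/s}\to0 .
\]
\end{lem}

\begin{proof}
By Proposition~\ref{index} we have $\mathbb{E}\df(w_s)\to0$.
If $s_0,s_1>\frac14$ we cut $w_s$ at $s_0\pm\frac14$.
One of the two reflected loops is then the loop $w_*$ which equals $1$ on one half circle and $\epsilon_1$ on the other.
By (\ref{split}) and Lemma~\ref{squares} we get $\df(w_s)\ge\frac12\df(w_*)-Ch^2$ on this set of positive measure, and $\df(w_s)\ge-Ch^2$ elsewhere.
Hence $\df(w_*)\to0$.
On the diagonal $F[\epsilon_1,\epsilon_1]$ equals $\frac1n\sum_\alpha\sigma^\alpha\otimes\sigma^\alpha$, so
\[
\df(w_*)=\frac1{2n}\sum_\alpha\big\|[\sigma^\alpha,\rho^{1/2}]\big\|_2^2+O(h).
\]
The sections $a$ with $\|[a,\rho^{1/2}]\|_2\to0$ form an algebra.
It contains the $\sigma^\alpha$, and by Lemma~\ref{davies} all functions, so it equals $\F_0$.

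Every element of $\F_0$ is a linear combination of unitary ones, so let $a$ be unitary and $\rho'=a\rho a^*$.
Then $\|\rho'-\rho\|_1\le2\|\rho'^{1/2}-\rho^{1/2}\|_2\to0$.
The Birman-Koplienko-Solomyak inequality $\|\rho'^s-\rho^s\|_{1/s}\le\|\rho'-\rho\|_1^s$ (see \cite{Ando}) gives the claim for $m=0$ and $s>0$.
The case $s=0$ is trivial.

Since $a$ commutes with functions, it follows that $\|[a,E(\zeta)]\|_{1/s}\to0$ for real $\zeta$.
By Lemma~\ref{davies} these entire functions are locally uniformly bounded.
We apply functionals of norm one which attain the norm of $\partial_{\zeta_1}\cdots\partial_{\zeta_m}[a,E(\zeta)]$ at $\zeta=0$.
By Montel's theorem the resulting scalar functions tend to zero locally uniformly on $\mathbb{C}^m$, and so do their derivatives.
\end{proof}

\begin{cor}\label{scalar}
For $F\in\F_k$, $s\in\Sigma_k$ and smooth real functions $u,u'$ one has
\[
J_s(F)\to\av(F^\natural),\qquad h^{-2}J_s\big(\Delta_iu\,\Delta_ju'\,(F-F^\natural(x_0))\big)\to0 .
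\]
\end{cor}

\begin{proof}
The functionals are equicontinuous in $F$, so we may take $F=a_0\otimes\ldots\otimes a_k$.
By Lemma~\ref{commute} we can move all $a_i$ to the front.
Up to $o(1)$, each of $J_s(F)$ and $h^{-2}J_s(\Delta_iu\,\Delta_ju'F)$ then takes the form $\Tr(aX)$.
Here $a=a_0\cdots a_k$, the operator $X$ does not depend on $F$, and $\|[a'',X]\|_1\to0$ for all $a''\in\F_0$.
As $n$ is even, $a-a^\natural$ is a finite sum of commutators $[a',a'']$ in $\F_0$.
Since $\Tr([a',a'']X)=\Tr(a'[a'',X])\to0$ we may replace $a$ by $a^\natural$.
This proves the second claim, and it shows that $J_s(F)-\Tr(F^\natural\rho)\to0$.
Applying this to $F=f(x_0)P$ in Proposition~\ref{index} we get $\Tr(f\rho)\to\av(f)$, which gives the first claim.
\end{proof}

\noindent
For a smooth real function $u$ and an interval $I=[\theta_1,\theta_2]\subset[0,\frac12]$ we put
\[
\Xi_u(I)=h^{-1}\rho^{\theta_1}\,[u,\rho^{\theta_2-\theta_1}]\,\rho^{1/2-\theta_2},\qquad \Xi_u=h^{-1}[u,\rho^{1/2}] .
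\]

\begin{lem}\label{linear}
One has $\big\|\Xi_u(I)-2|I|\,\Xi_u\big\|_2\to0$ and $\|\Xi_u\|_2^2\to\frac12\av(|du|^2)$.
\end{lem}

\begin{proof}
We take matrix elements in an orthonormal basis with $Q\psi_a=\lambda_a\psi_a$.
We write $\rho_a=e^{-\lambda_a^2}/Z$, $\eta_{ab}=\lambda_b^2-\lambda_a^2$ and $\sigma=i\,du\cdot$.
From $[Q,u]=h\,du\cdot$ we get
\[
m_{ab}:=h^{-2}|u_{ab}|^2\,\eta_{ab}\,(\rho_a-\rho_b)=|\sigma_{ab}|^2(\lambda_a+\lambda_b)^2\,\frac{\rho_a-\rho_b}{\eta_{ab}}\;\ge\;0,
\]
where the quotient means $\rho_a$ if $\eta_{ab}=0$.
Since $du\cdot$ is skew-adjoint we have $\|Qu\psi_a\|^2-\lambda_a^2\|u\psi_a\|^2=h^2\|du\cdot\psi_a\|^2$.
Summing over $a$ and symmetrising we obtain, for any exponentially decaying function $\chi$,
\begin{equation}\label{sumrule}
h^{-2}\sum_{a,b}|u_{ab}|^2\,\eta_{ab}\,\big(\chi(\lambda_a^2)-\chi(\lambda_b^2)\big)=2\Tr\big(|du|^2\chi(H)\big).
\end{equation}
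In particular $\sum m_{ab}=2\Tr(|du|^2\rho)\to2\av(|du|^2)$.
Moreover, for each $\varepsilon>0$ Lemma~\ref{commute} gives
\begin{equation}\label{far}
\sum_{|\eta_{ab}|>\varepsilon}|\sigma_{ab}|^2(\rho_a+\rho_b)\le C_\varepsilon\big\|[\sigma,\rho^{1/2}]\big\|_2^2\to0 .
\end{equation}

We first show that $\rho$ has little mass at high energies:
\begin{equation}\label{tight}
\limsup\sum_{\lambda_a^2\ge4L}\rho_a\le\frac CL\qquad\mbox{for all }L>0 .
\end{equation}
Let $\phi$ be smooth and odd with $|\phi|\le1$, $|\phi'|\le L^{-1/2}$ and $\phi=1$ on $[2\sqrt L,\infty)$.
The operator $X=\phi(Q)\rho^{1/2}$ anticommutes with $\Gamma$, and $\|X\|_2^2$ dominates the sum in (\ref{tight}).
For a smooth function $f$ the Fourier representation of $\phi'$ gives $\|[f,\phi(Q)]\|\le C_Lh$, hence $\|[f,X]\|_2\to0$.
Now $\Gamma$ is a sum of functions times products of an even number of the $\sigma^\alpha$.
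Therefore
\[
2\|X\|_2=\|[\Gamma,X]\|_2\le C\sum_\alpha\|\sigma^\alpha X+X\sigma^\alpha\|_2+o(1).
\]
By Lemma~\ref{commute},
\[
\|\sigma X+X\sigma\|_2^2=\sum_{a,b}|\sigma_{ab}|^2\big(\phi(\lambda_a)+\phi(\lambda_b)\big)^2\rho_b+o(1).
\]
The terms with $|\eta_{ab}|>1$ contribute $o(1)$ by (\ref{far}).
Each of the other terms is at most $3m_{ab}/L$, since $|\phi(\lambda_a)+\phi(\lambda_b)|\le L^{-1/2}|\lambda_a+\lambda_b|$.
Applying this to $u=u^\alpha$ proves (\ref{tight}).

Next we show that for each $\varepsilon>0$
\begin{equation}\label{concentrate}
\sum_{|\eta_{ab}|>\varepsilon}m_{ab}\to0 .
\end{equation}
If $\lambda_a^2\le\min(L,\lambda_b^2)$, then $(\lambda_a+\lambda_b)^2\le4L+2\eta_{ab}$ and so $m_{ab}\le(4L+2)|\sigma_{ab}|^2\rho_a$.
By symmetry and (\ref{far}), the pairs with $\min(\lambda_a^2,\lambda_b^2)\le L$ contribute $o(1)$ to (\ref{concentrate}).
For the other pairs we use (\ref{sumrule}) with $\chi(x)=e^{-\max(x,L)}/Z$.
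All terms in it are non-negative, so
\[
\sum_{\lambda_a^2,\lambda_b^2>L}m_{ab}\le C\Tr\chi(H)\le C\Big(e^{-L/2}+\sum_{\lambda_a^2\ge L/2}\rho_a\Big).
\]
Using (\ref{tight}) and then letting $L\to\infty$ we get (\ref{concentrate}).

Finally, a direct calculation gives
\[
\Xi_u(I)_{ab}=\frac{\int_Ie^{\theta\eta_{ab}}d\theta}{\int_0^{1/2}e^{\theta\eta_{ab}}d\theta}\;(\Xi_u)_{ab},\qquad |(\Xi_u)_{ab}|^2=\frac{\tanh(\eta_{ab}/4)}{\eta_{ab}}\;m_{ab}.
\]
Both quotients are bounded, and for $\eta_{ab}\to0$ they tend to $2|I|$ and $\frac14$.
So the claim follows from (\ref{concentrate}).
\end{proof}

\noindent
We can now show that the second moments of $J_s$ are asymptotically those of a Brownian bridge.

\begin{prop}\label{universal}
For $F\in\F_k$, $s\in\Sigma_k$ and smooth real functions $u,u'$ one has
\begin{equation}\label{bridge}
h^{-2}J_s(\Delta_iu\,\Delta_ju'\,F)\to2\,(s_i\delta_{ij}-s_is_j)\,\av\big(F^\natural\,g(du,du')\big).
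\end{equation}
Consequently, for any remainder $\R$ the limit of $h^{-2}\R$ exists and is the same for all almost minimal sequences.
\end{prop}

\begin{proof}
By Corollary~\ref{scalar} and linearity we may assume that $F=f(x_0)$ with a real function $f$.
First let $s=(\frac12,\frac12)$.
The symmetric part of $f\,du\otimes du'$ is a difference of two Riemannian metrics.
By Nash's theorem it is therefore a finite sum $\sum\pm\,dv_l\otimes dv_l$.
The function $f(x_0)\Delta_0u\,\Delta_0u'-\sum\pm(\Delta_0v_l)^2$ vanishes to order $3$.
As $\Delta_1=-\Delta_0$, Lemmas~\ref{davies} and \ref{linear} yield
\[
-\Tr(f\,\Xi_u\Xi_{u'})=\sum\pm\|\Xi_{v_l}\|_2^2+O(h)\to\tfrac12\av\big(f\,g(du,du')\big).
\]
For general $s$ we think of the $s_i$ as lengths of consecutive arcs of $\mathbb{R}/\mathbb{Z}$.
Both sides of (\ref{bridge}) are additive under subdivision of arcs, so we may assume that all $s_i\le\frac12$.
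If $i\ne j$, the $i$-th and the $j$-th arc then lie in complementary half circles.
Moving $f$ to the initial point of the first half circle changes the left-hand side by $O(h)$.
It then becomes $\Tr(f\,\Xi_u(I)\,\Xi_{u'}(I'))$ with $|I|=s_i$ and $|I'|=s_j$.
By Lemma~\ref{linear} this equals $4s_is_j\Tr(f\,\Xi_u\Xi_{u'})+o(1)$, which proves (\ref{bridge}) for $i\ne j$.
The case $i=j$ follows from $\sum_j\Delta_ju'=0$.

The last claim follows from (\ref{bridge}), Corollary~\ref{scalar}, Hadamard's lemma and dominated convergence in $s$.
\end{proof}

\noindent
To find the value of the limit we evaluate $\N$ for a fixed operator.
We fix $W$ and a metric Clifford connection $\nabla^W$ with Dirac operator $D_0$.
A {\it potential} is a smooth self-adjoint endomorphism field $\Phi$ which anticommutes with $\Gamma$.
For $D=D_0+\Phi$, a frame $e$ at $x$ and $\xi\in\mathbb{R}^n\cong T_xM$ we set
\[
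\mathcal{K}_h(\Phi)(p,p',e,\xi)=h^{n-1}\,j_x(h\xi)^{1/2}\,(K_p-K_{p'})(e,\exp_xh\xi)
\]
if $h|\xi|$ is less than half the injectivity radius, and $\mathcal{K}_h(\Phi)=0$ otherwise.
Here $j_x$ is the Jacobian of $\exp_x$, and $W$ is trivialised by parallel transport along the geodesics from $x$.
Thus $\mathcal{K}_h(\Phi)$ lies in the Hilbert space $\mathcal H$ of $\operatorname{End}(W)$-valued $L^2$-sections for the measure $d\nu\,de\,d\xi$, which does not depend on $h$.
With $c_W=(4\pi)^{n/2}/\rk W$ the substitution $y=\exp_xh\xi$ gives
\begin{equation}\label{NK}
t^{-1}\,\Theta_t(D)\,\N\;\ge\;c_W\|\mathcal{K}_h(\Phi)\|^2 .
\end{equation}

\begin{lem}\label{fixed}
There is a bounded linear map $\mathcal L:L^2(M,\operatorname{End}W)\to\mathcal H$ such that for every fixed potential $\Phi$ and $h\to0$ one has $\mathcal{K}_h(\Phi)\to\mathcal L\Phi$ and $t^{-1}\Theta_t(D)\,\N\to c_W\|\mathcal L\Phi\|^2$.
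\end{lem}

\begin{proof}
Up to an endomorphism, $D^2$ is the Laplacian of the metric connection $\nabla^W+\omega$ with $\omega(X)=-\frac12(X\cdot\Phi+\Phi\,X\cdot)$.
For $0<r\le1$ the kernel of $e^{-rD^2}$ is bounded by $Cr^{-n/2}e^{-d^2/Cr}$.
Near the diagonal it equals $(4\pi r)^{-n/2}e^{-d^2/4r}$ times the parallel transport of $\nabla^W+\omega$, up to $r$ times such a bound (compare \cite[Chap.~2]{BGV}).
In normal coordinates at $x$ and in our trivialisation the sections $\kappa^e$ are constant near $x$.
So there the kernel of $\kappa^ee^{-rD^2}(\kappa^e)^*$ is
\[
\frac{e^{-|y-y'|^2/4r}}{(4\pi r)^{n/2}}\Big(1+\kappa\,\omega_x(y'-y)\,\kappa^{-1}\Big)+O\Big((r+|y|^2+|y'|^2)\,r^{-n/2}e^{-|y-y'|^2/Cr}\Big).
\]
We compose these kernels with $r=s_ih^2$ as in (\ref{Kp}).
Points at a fixed distance from $x$ give exponentially small contributions.
Under the product of the Euclidean Gaussians, with total increment $h\xi$, the mean of the $i$-th increment is $2s_ih\xi$.
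Hence
\[
h^nK_p(e,\exp_xh\xi)=\frac{e^{-|\xi|^2/2}}{(2\pi)^{n/2}}\Big(1+2h\int_0^{1/2}p(\theta)\,\omega_x(\xi)\,p(\theta)^{-1}d\theta\Big)+O\big(h^2e^{-|\xi|^2/C}\big),
\]
uniformly for paths with at most $n$ jumps.
In $K_p-K_{p'}$ the leading terms cancel, and the terms of order $h$ define $\mathcal L\Phi$, which depends linearly on $\Phi(x)$ at each point.
The part of $\N$ omitted in (\ref{NK}) is exponentially small.
\end{proof}

\noindent
The fixed operator $D_0$ with $h\to0$ gives an almost minimal sequence, and for it $\N=o(h^2)$ by Lemma~\ref{fixed}.
Comparing (\ref{basic}) with (\ref{classical}) we find $h^{-2}\re\R\to-\frac1{12}\av(R^g)$.
By Proposition~\ref{universal} the same holds for {\it every} almost minimal sequence.
Multiplying (\ref{basic}) by $\Theta_t(D)/t$ we get, along any such sequence,
\begin{equation}\label{expansion}
\frac{\Theta_t(D)-\Vol}t=\frac{\Theta_t(D)\,\N}t-\frac1{12}\int_MR^g\dvol+o(1).
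\end{equation}

\begin{thm}\label{main}
Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge2$.
Then
\[
\inf_{W,D}\;\frac{(4\pi t)^{n/2}}{\rk W}\,\Tr e^{-tD^2}=\Vol-\frac t{12}\int_MR^g\dvol+o(t)\qquad\mbox{for }t\to0,
\]
where the infimum is taken over all Clifford bundles $W$ and all chiral Dirac operators $D$ on $W$.
\end{thm}

\begin{proof}
The upper bound is (\ref{classical}), applied for instance to $d+d^*$.
Let $n$ be even.
For any sequence $t\to0$ choose operators which attain the infimum up to $t^2$.
By the upper bound and Corollary~\ref{identity} they form an almost minimal sequence.
Since $\N\ge0$, the lower bound follows from (\ref{expansion}).

For odd $n$ we consider the operator
\[
D'=\begin{pmatrix}0&D-\partial_\theta\\ D+\partial_\theta&0\end{pmatrix}
\]
on $W\oplus W$ over $M\times\mathbb{R}/\mathbb{Z}$.
The chirality operator is $\pm\operatorname{diag}(\Gamma,-\Gamma)$, so $D'$ is chiral.
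As $D'^2=D^2-\partial_\theta^2$, Poisson summation gives $\Theta_t(D')=\Theta_t(D)\sum_{k\in\mathbb{Z}}e^{-k^2/4t}$.
So the claim follows from the even case.
\end{proof}

\begin{rem}
The chirality condition cannot be dropped.
For even $n$ the massive operator $D+m\Gamma$ has the square $D^2+m^2$, so the infimum over all Dirac type operators is zero.
\end{rem}

\section{Orthogonal connections and the Holst action}\label{sec5}

So far we have only used the sign of $\N$.
Now we show that $\N$ is asymptotically bounded below by its value on the weak limit of the potentials.
Let $n$ be even, and let $W$ and $D_0$ be fixed as in Lemma~\ref{fixed}.

\begin{prop}\label{lsc}
Let $t_\ell\to0$, and let $\Phi_\ell$ be potentials which converge weakly in $L^2$ to some $\Phi$.
Then
\[
\liminf_{\ell\to\infty}\frac{\Theta_{t_\ell}(D_0+\Phi_\ell)-\Vol}{t_\ell}\;\ge\;c_W\|\mathcal L\Phi\|^2-\frac1{12}\int_MR^g\dvol .
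\]
For a constant sequence of potentials the limit exists and equality holds.
\end{prop}

\begin{proof}
The last claim follows from (\ref{expansion}) and Lemma~\ref{fixed}.
For the inequality we may pass to a subsequence along which the quotient tends to its lower limit and is bounded above.
By Corollary~\ref{identity} this subsequence is almost minimal.
By (\ref{expansion}) and (\ref{NK}) the vectors $\mathcal{K}_{h_\ell}(\Phi_\ell)$ are bounded in $\mathcal H$, and it suffices to show that they converge weakly to $\mathcal L\Phi$.

We test against the product of a bounded function of $(p,p')$ and a smooth, compactly supported section $\eta(e,\xi)$.
We may assume that $\eta$ is supported over the domain of a local frame field $e(x)$.
The estimates below are uniform in $(p,p')$ and under constant rotations of $e(x)$, so by dominated convergence we may keep these parameters fixed.
The sections $p_i^{e(x)}$ depend smoothly on $x$.
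After a cut-off in $x$ we expand their tensor product into a series of elementary tensors which converges absolutely in every $C^k$-norm.
The scalar product of $\mathcal{K}_h(\Phi)$ with the test vector then becomes a series of terms $h^{-1}A_h(\Phi)$, where
\[
A_h(\Phi)=h^n\Tr\big(a_0\,e^{-s_1H}a_1\cdots e^{-s_lH}a_l\,B_h\big).
\]
The kernel of $B_h$ at $(y,x)$ is $h^{-n}\eta(e(x),h^{-1}\exp_x^{-1}y)^*$, up to a smooth factor.
So $B_h$ is a semiclassical pseudodifferential operator of order $-\infty$ (see \cite[Chap.~14]{Zworski}) which does not depend on $\Phi$.
We claim that
\begin{equation}\label{taylor}
A_h(\Phi)=A_h(0)+h\int_M\tr(\Phi\,\vartheta_h)\dvol+O\big(h^2\|\Phi\|_{L^2}^2\big),
\end{equation}
where $\vartheta_h$ is independent of $\Phi$ and converges uniformly for $h\to0$.
The bounds for $\vartheta_h$ and for the error are independent of $\Phi$ and involve only finitely many derivatives of the $a_i$.

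To see this, we write $e^{-s_iH}$ as the mean of $e^{ir_iQ}$ for a centred Gaussian variable $r_i$ of variance $2s_i$.
We have $Q=Q_0+h\Phi$ with $Q_0=hD_0$.
We apply Duhamel's formula to the product $a_0e^{ir_1Q}a_1\cdots e^{ir_lQ}a_l$, once from the left and once from the right.
After the constant and the linear term there remains an integral, over a set of measure at most $(\sum|r_i|)^2$, of operators $\pm h^2X_0\Phi X\Phi X_0'$.
Here $X_0$ and $X_0'$ are products of the $a_i$ and of propagators of $Q_0$, and $X$ is bounded independently of $\Phi$.
Put $N=(1+Q_0^2)^n$.
The operators $NB_hN$ and $N^{\pm1}a_iN^{\mp1}$ are uniformly bounded, hence so is $NX_0'B_hX_0N$.
The kernel of $N^{-2}$ is $O(h^{-n})$ on the diagonal.
Therefore
\[
\|\Phi X_0'B_hX_0\Phi\|_1\le C\|\Phi N^{-1}\|_2^2\le Ch^{-n}\|\Phi\|_{L^2}^2,
\]
which gives the error term in (\ref{taylor}).
The linear term is the derivative at $\Phi=0$, and we may compute it from Duhamel's formula for the heat operator.
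It is a sum of integrals of terms $-h^{n+1}\Tr\big(\Phi\,(Q_0X'+X'Q_0)\big)$, where $X'$ is a product of $B_h$, of the $a_i$ and of heat operators of $Q_0^2$ at times at most $\frac12$.
The operator $Q_0X'+X'Q_0$ is again semiclassical of order $-\infty$.
So $h^n$ times its kernel on the diagonal converges uniformly, to $(2\pi)^{-n}$ times the fibre integral of its principal symbol.
This proves (\ref{taylor}).

The $\Phi_\ell$ are bounded in $L^2$, and $\mathcal{K}_h(0)\to0$.
So by (\ref{taylor}) the scalar product of $\mathcal{K}_{h_\ell}(\Phi_\ell)$ with the test vector converges to a continuous linear functional of the weak limit $\Phi$.
By Lemma~\ref{fixed} this functional is the scalar product with $\mathcal L\Phi$ if $\Phi$ is smooth, and by density this holds in general.
\end{proof}

\noindent
Now let $M$ be a closed, connected spin $4$-manifold.
We use the conventions of \cite{PS}.
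An orthogonal connection $\nabla$ is described by a vector field $V$, a $3$-form $T$ and a component of Cartan type.
Its Dirac operator is $D=D^g+\frac32T\cdot-\frac32V\cdot$, which is not symmetric unless $V=0$.
Let $\gamma_5=e_1\cdots e_4$, $P_L=\frac12(1-\gamma_5)$ and
\[
\tau(\nabla)=T-*V^\flat .
\]
By \cite[Thm.~3.4 and Cor.~3.5]{PS} one has, for each fixed $\nabla$ and with $\Tr_L$ the trace over left-handed spinor fields,
\begin{equation}\label{PS}
\Tr_L e^{-tD^*D}=\frac1{(4\pi t)^2}\Big(2\Vol-\frac{8\pi G}3\,t\,\IH+O(t^2)\Big).
\end{equation}
Here $G$ is Newton's constant, and $\IH$ is the Holst action with Barbero-Immirzi parameter $\gamma=1$ of the connection with components $3V$ and $3T$ and without Cartan type torsion.
The density given there is a complete square in the torsion, up to exact terms, so that
\[
\IH=\IH(\tau)=\frac1{16\pi G}\int_M\big(R^g-54\,|\tau|^2\big)\dvol
\]
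with the usual norm on $3$-forms.
This formula defines $\IH(\tau)$ for all $\tau\in L^2$.\medskip

\noindent
We consider cut-off functions $f(x)=\int_0^\infty e^{-sx}d\mu(s)$, where $\mu\ne0$ is a finite positive measure with $f_4=\int s^{-2}d\mu<\infty$, and we put $f_2=\int s^{-1}d\mu$.
Examples are $e^{-x}$, $e^{-\sqrt x}$ and $(1+x)^{-p}$ with $p>2$.
We subtract the cosmological term from the spectral action and rescale:
\[
\mathcal E_\Lambda(\nabla)=\frac{6\pi}{Gf_2\Lambda^2}\Big(\Tr_Lf\big(D^*D/\Lambda^2\big)-\frac{f_4\Lambda^4}{8\pi^2}\Vol\Big).
\]

\begin{thm}\label{holst}
Let $M$ be a closed, connected Riemannian spin $4$-manifold, and let $\Lambda_\ell\to\infty$.
\begin{itemize}
\item[(a)] The infimum of $\mathcal E_{\Lambda_\ell}$ over all orthogonal connections converges to
\[
\min_\tau\big(-\IH(\tau)\big)=-\frac1{16\pi G}\int_MR^g\dvol .
\]
\item[(b)] If $\nabla_\ell$ are orthogonal connections such that $\tau(\nabla_\ell)\to\tau$ weakly in $L^2$, then
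\[
\liminf_{\ell\to\infty}\mathcal E_{\Lambda_\ell}(\nabla_\ell)\ge-\IH(\tau).
\]
\item[(c)] For every $3$-form $\tau\in L^2$ there are orthogonal connections $\nabla_\ell$ such that $\tau(\nabla_\ell)\to\tau$ in $L^2$ and $\mathcal E_{\Lambda_\ell}(\nabla_\ell)\to-\IH(\tau)$.
\end{itemize}
\end{thm}

\begin{proof}
Since $V\gamma_5=-*V^\flat$, we have $DP_L=D_\tau P_L$ for the chiral Dirac operator $D_\tau=D^g+\frac32\tau(\nabla)\cdot$.
So $D^*D=D_\tau^2$ on left-handed spinor fields.
By the McKean-Singer formula
\[
\Tr_Le^{-tD^*D}=\frac{2\,\Theta_t(D_\tau)}{(4\pi t)^2}+\frac\iota2,
\]
where the index $\iota$ depends neither on $\nabla$ nor on $t$.
We put $q_t(\tau)=\frac3{4\pi G}\,t^{-1}(\Theta_t(D_\tau)-\Vol)$.
Then
\begin{equation}\label{laplace}
\mathcal E_\Lambda(\nabla)=\frac1{f_2}\int_0^\infty q_{s/\Lambda^2}(\tau(\nabla))\,\frac{d\mu(s)}s+\frac{3\pi\,\iota\,f(0)}{Gf_2\Lambda^2}.
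\end{equation}
By (\ref{PS}) we have $q_t(\tau)\to-\IH(\tau)$ for fixed smooth $\tau$.
Hence the right-hand side in Proposition~\ref{lsc} equals $-\frac{4\pi G}3\IH(\tau)$ for $\Phi=\frac32\tau\cdot$, first for smooth $\tau$ and then by continuity for all $\tau\in L^2$.
By Corollary~\ref{identity} we have $q_t(\tau)\ge-C$ for all $t$ and $\tau$.
So Fatou's lemma applies to (\ref{laplace}).
With Proposition~\ref{lsc} it gives (b), and with Theorem~\ref{main} it gives the lower bound in (a).

For fixed smooth $\tau$ we have $|q_t(\tau)|\le C_\tau(1+t)$ for all $t>0$.
So $\mathcal E_\Lambda(\nabla)\to-\IH(\tau(\nabla))$ for fixed $\nabla$ by dominated convergence.
For the Levi-Civita connection this is the upper bound in (a).
Approximating $\tau$ by smooth $3$-forms and choosing a diagonal sequence we obtain (c).
\end{proof}

\noindent
Statements (b) and (c) say that $\mathcal E_\Lambda$, as a functional of $\tau$, $\Gamma$-converges to $-\IH$ on $L^2$ in the sense of Mosco.
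Together with (a) and the weak compactness of bounded sets they yield the torsion field equation $T=*V^\flat$ of the Holst action:

\begin{cor}\label{minimisers}
Suppose that $\mathcal E_{\Lambda_\ell}(\nabla_\ell)-\inf\mathcal E_{\Lambda_\ell}\to0$ and that the forms $T_\ell-*V_\ell^\flat$ are bounded in $L^2$.
Then they converge weakly to zero.\qed
\end{cor}

\begin{rem}
Statement (a) is not a consequence of (b), because the spectral action is not coercive.
Indeed, let smooth forms $\tau_k$ be uniformly bounded and converge weakly to zero.
As $D^g$ has compact resolvent, $D_{\tau_k}\to D^g$ in the norm resolvent sense, and for fixed $\Lambda$ the spectral actions converge.
So there are almost minimising connections with rapidly oscillating torsion of arbitrarily large norm.
For the same reason the convergence in Corollary~\ref{minimisers} need not be strong.
\end{rem}

\noindent
Thus, at the order at which the Holst action appears, it is legitimate to expand the spectral action first and to minimise over the torsion afterwards.
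We have kept the metric fixed, and we have used cut-off functions which are Laplace transforms of positive measures.
Our argument does not reach the next order, which in dimension four contains the Yang-Mills action and the terms quadratic in the curvature.
This would require a quantitative form of Proposition~\ref{universal}.

\end{document}
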